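\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal O}
\newcommand{\CX}{\mathcal X}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CS}{\mathcal S}
\newcommand{\CN}{\mathcal N}
\newcommand{\CG}{\mathcal G}
\newcommand{\CT}{\mathcal T}
\newcommand{\CR}{\mathcal R}
\newcommand{\FF}{\mathfrak F}
\newcommand{\FM}{\mathfrak M}
\newcommand{\BA}{\mathbb A}
\newcommand{\BE}{\mathbb E}
\newcommand{\BF}{\mathbb F}
\newcommand{\BL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\p}{\mathbb P}
\newcommand{\bI}{\mathbf I}
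\newcommand{\sK}{\mathsf K}
\newcommand{\Mbar}{\overline M}
\newcommand{\Hbar}{\overline H}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\st}{\mathrm{st}}

\begin{document}

\title{Admissible covers and the structure sheaf of the space of stable maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nesterov and Schimpf expressed the Gromov--Witten cycles of a curve as sums of Hurwitz cycles over star-shaped graphs. We lift their formula to the derived category. The derived structure sheaf of the space of stable maps has a finite filtration whose graded pieces come from explicit complexes of vector bundles on products of Hurwitz spaces and moduli spaces of curves. This gives a Gromov--Witten/Hurwitz formula in integral $K$-theory, and recovers the formula for cycles by Riemann--Roch. The filtration need not split. We also extend the results to orbifold targets.
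\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Results}
A stable map to a curve fails to be a covering over finitely many points, where it ramifies or contracts a subcurve. Its behaviour over these points is recorded by a star-shaped graph $\Gamma$. The root stands for an admissible cover, and the other vertices stand for the contracted curves. Nesterov and Schimpf \cite[Theorem 2.7]{NS} proved that the Gromov--Witten cycle is a sum over such graphs of Hurwitz cycles, corrected by polynomials in $\lambda$- and $\psi$-classes. Their formula refines the correspondence of Okounkov and Pandharipande \cite{OP}. It is an identity for the virtual fundamental class in rational cohomology.

The virtual class is the leading term of a finer object, the structure sheaf $\CO_M$ of the derived moduli space $M$ of stable maps. We show that the graph sum already exists for this object. By Theorem \ref{main}, $\CO_M$ has a finite filtration with
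\[
\gr \CO_M\;\cong\;\bigoplus_\Gamma \gl_{\Gamma*}\Big(\bigotimes_{i}\bI^+_{\tau_i}(\BL_i)\Big).
\]
The source of $\gl_\Gamma$ is a smooth classical stack, a finite quotient of the product of a Hurwitz space and moduli spaces of curves. The factors $\bI^+_{\tau_i}(\BL_i)$ are bounded Koszul-type complexes built from Hodge bundles and cotangent lines. The theorem holds in every degree and genus, for any family of marked nodal targets over a smooth base. We also obtain the following results.
\begin{itemize}
\item[(1)] A formula for the virtual structure sheaf in the Grothendieck group of $M$ with integer coefficients, Corollary \ref{Kformula}. It expresses the quantum $K$-invariants of a curve as Euler characteristics on the smooth stacks above.
\item[(2)] The formula of \cite{NS}, as the leading term of Theorem \ref{main} under Riemann--Roch, Corollary \ref{cycles}.
\item[(3)] An example in which a graph invisible in cohomology contributes in $K$-theory, and in which $\CO_M$ is not isomorphic to $\gr\CO_M$, Proposition \ref{nonsplit}. Thus the filtration cannot be improved to a direct sum decomposition.
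\item[(4)] The filtration and both formulas for targets with orbifold points, Theorem \ref{orbifold}. Such targets are not treated in \cite{NS}.
\end{itemize}

\subsection{Methods}
The proof in \cite{NS} crosses the walls of the stability conditions of \cite{N22,N24} one at a time, using master spaces and Zhou's entangled tails \cite{Zhou}. We work instead with a single Artin stack, on which branch points may collide and rational tails may form independently, and compute the direct image of its structure sheaf in two ways. The star-shaped graphs appear as the strata of this stack.

Filtering by local cohomology along strata and then by weights is the method of non-abelian localisation, due to Teleman and Woodward \cite{TW} and, for derived stacks, to Halpern-Leistner \cite{HL}. We do not need the general theory, because a derived version of the branch morphism of Fantechi and Pandharipande \cite{FP} moves the argument to a smooth stack. Our description of the vertex is a derived form of the cone of principal parts of \cite{ELSV}.

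The closest results that we know concern quasimaps. Zhang and Zhou \cite{ZZ} proved a $K$-theoretic wall-crossing formula, derived structure sheaves are compared for projective space in \cite{KMMP}, and stacks lying on a wall are studied in \cite{Ste}. We know of no earlier $K$-theoretic or derived version of the formula of \cite{NS}.

\subsection{Conventions}
We work over $\mathbb C$. Functors and fibre products are derived, and $D(-)$ is the quasi-coherent derived category. We push forward only along quasi-compact, quasi-separated morphisms with affine relative stabilisers. Such direct images commute with colimits and base change and satisfy the projection formula \cite[\S1.4]{DG}. A \emph{finite filtration} of $E$ is a sequence $0=E_0\to E_1\to\dots\to E_t=E$, and $\gr E$ is the direct sum of its cones. We write $\Theta=[\BA^1/\Gm]$.

\section{Sheaf-valued wall-crossing formula}

\subsection{Stable maps}
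Fix integers $d\geq1$ and $n,b\geq0$, and a multiple $r$ of $d!$. We treat nodes and relative points by the orbifold method of \cite{AF}. A \emph{target} is a family $\CX\to B$ of connected twisted prestable curves over a smooth algebraic stack of finite type, in which all nodes and markings have stabiliser $\mu_r$. Let $U\subset\CX$ be the complement of the nodes and markings.

Let $f\colon C\to\CX_s$ be a map from a marked nodal curve which contracts no connected component, and let $x\in U_s$. For a connected component $v$ of $f^{-1}(x)$, let $g_v$ be its arithmetic genus, taken to be zero for a point. Let $n_v$ be the number of markings on $v$, let $\ell_v$ be the number of non-contracted branches of $C$ meeting $v$, and let $d_v$ be the sum of their ramification indices. The \emph{branch divisor} of $f$ is the divisor on $U_s$ whose multiplicity at $x$ is
\begin{equation}\label{mult}
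\sum_v\,(2g_v-2+n_v+\ell_v+d_v).
\end{equation}
Each summand is non-negative, and vanishes only if $v$ is an unmarked point at which $f$ is \'etale.

\begin{definition}
Let $M=M(\CX/B)$ be the derived stack of representable maps $f\colon C\to\CX_s$ from possibly disconnected twisted prestable curves, with $n$ distinct smooth markings $p_i\in f^{-1}(U_s)$. We require that $f$ is stable, has degree $d$ over each component, contracts no connected component, is \'etale over $\CX_s\setminus U_s$, and has a branch divisor of degree $b$.
\end{definition}

As in \cite{STV}, $M$ is open in a derived mapping stack over the smooth stack of source curves. It is separated, of finite type and Deligne--Mumford over $B$ by \cite{AV}. Its relative tangent complex is
\begin{equation}\label{tangent}
R\mathrm{Hom}\Big(\mathrm{cone}\big(f^*\Omega_{\CX_s}\to\Omega_C(\textstyle\sum p_i)\big),\,\CO_C\Big)[1].
\end{equation}
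So $M$ is quasi-smooth and carries the obstruction theory of \cite{AF}. The class of $\CO_M$ in the Grothendieck group $G_0(M)$ of coherent sheaves is the virtual structure sheaf $\CO^\vir$ of \cite{Lee}; see \cite{MR}.

\begin{remark}\label{examples}
If $\CX$ is one smooth unmarked curve, then $M$ is Kontsevich's space. For a moving target, let $B$ be the stack of twisted semistable curves of genus $h$ with $m$ markings and at most $b$ unstable components. Let $M^\st\subset M$ be the open locus where the branch divisor meets every unstable component. Fixing the ramification profiles $\underline\mu$ over the markings and labelling the preimages turns $M^\st$ into the orbifold model of the space $\Mbar_{g,n}(\CX,\underline\mu)$ of \cite{NS}. Here
\[
b=2g-2+n-d(2h-2)-\textstyle\sum_i(d-\ell(\mu^i)).
\]
Our theorem restricts to all open substacks and \'etale covers of $M$, and in particular to these spaces.
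\end{remark}

\subsection{Branch morphism}

\begin{lemma}\label{branch}
The branch divisor defines a morphism of derived stacks
\[
\br\colon M\to\Sym^b_BU,
\]
compatible with base change. It is quasi-smooth and proper.
\end{lemma}

\begin{proof}
Consider a family over a derived scheme $S$. Over $U_S$, the differential of $f$ is a section of $\omega_f=\omega_C\otimes f^*\omega_U^{-1}$. Put
\[
\mathcal Q=\mathrm{cone}(f_*\CO_C\to f_*\omega_f).
\]
This is a perfect complex whose support is finite over $S$. On a geometric fibre, $R^0f_*\CO_C$ is locally free and $R^1f_*\CO_C$ is torsion, since no connected component is contracted. Hence $f_*\omega_f=(f_*\CO_C)^\vee$ is a sheaf, and $R^0f_*\CO_C\to f_*\omega_f$ is injective. So $\mathcal Q$ is a sheaf on every fibre, that is, an $S$-flat family of zero-dimensional sheaves.

The derived stack of zero-dimensional sheaves on the fibres of $U\to B$ is smooth, hence classical, and has a support morphism to the symmetric powers. We define $\br(f)$ as the support of $\mathcal Q$ plus $\sum f(p_i)$. Its multiplicities are \eqref{mult} by \cite{FP}. The morphism is quasi-smooth because $M$ is quasi-smooth and $\Sym^b_BU$ is smooth over $B$.

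It remains to check the existence part of the valuative criterion. Let $R$ be a complete discrete valuation ring over $B$, with fraction field $K$ and algebraically closed residue field. Let $D\subset U_R$ be a relative divisor, finite over $R$, and let $f_K$ have branch divisor $D_K$. Away from $D_K$, the map $f_K$ is a finite \'etale cover. After a finite extension of $R$, Abhyankar's lemma and purity extend this cover to the complement of $D$ and of the nodes of the special fibre.

The cover also extends over these nodes. At a persistent node, apply purity to the two branches. At a node which is smoothed, the local fundamental group of the coarse surface is cyclic. That of a chart of $\CX_R$ is its subgroup of index $r$, which acts trivially on a set of $d$ elements.

Finally, after a further extension, the coarse map has a limit as a Kontsevich stable map. This limit is finite \'etale over $U_R\setminus D$ outside a finite set of closed points, so it agrees there with our cover by normality. Glue the Kontsevich limit near $D$ to the cover elsewhere. We get an $R$-point of $M$, whose branch divisor is $D$ because $\Sym^b_BU$ is separated over $B$.
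\end{proof}

\subsection{Graphs and Hurwitz spaces}\label{graphs}
A \emph{vertex type} is a triple $\tau=(g,N,\eta)$, where $g\in\mathbb Z$, $N\subseteq\{1,\dots,n\}$ and $\eta$ is a partition of $d$ of length $\ell$, whose \emph{weight}
\[
w=2g-2+d+\ell+|N|
\]
is positive. Let $W_\tau$ be the moduli space of possibly disconnected stable curves of arithmetic genus $g$, with markings $p_i$ for $i\in N$ and $c_1,\dots,c_\ell$, such that each connected component $v$ carries some $c_j$. As in \cite{NS}, we also allow the unstable components with
\[
(g_v,n_v,\ell_v)=(0,0,1),\quad(0,1,1),\quad(0,0,2),
\]
whose moduli spaces are points. Here $n_v$ counts the $p_i$ and $\ell_v$ counts the $c_j$. Let $\BE$ be the Hodge bundle, and let $L_j$ be the cotangent line at $c_j$ if $c_j$ is on a stable component.

A \emph{star-shaped graph} $\Gamma$ is an unordered collection of types $\tau_i=(g_i,N_i,\eta^i)$, $1\leq i\leq k$, such that the $N_i$ partition $\{1,\dots,n\}$ and $\sum w_i=b$. The sets $N_i$ may be empty. The group $\Aut(\Gamma)$ permutes equal types. By Riemann--Hurwitz, these are the graphs of \cite[Theorem 2.7]{NS}.

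Let $U[k]\to U^k_B$ be the relative Fulton--MacPherson space \cite{FM}, in which all new nodes are given stabiliser $\mu_r$. It is smooth, and proper over $U^k_B$. After taking $r$-th roots at the $k$ points, its universal curve is a target. Let $\Hbar_\Gamma$ be the stack of \'etale covers of degree $d$ of this target, with profile $\eta^i$ over the $i$-th point and with labelled preimages. These are admissible covers in the sense of \cite{ACV}, with constant twisting. By \eqref{tangent} and Lemma \ref{branch}, $\Hbar_\Gamma$ is \'etale and proper over $U[k]$.

Let $\BL_{i,j}$ be the cotangent line of the coarse source at the $j$-th preimage of the $i$-th point. Its $\eta^i_j$-th power is the cotangent line $\BL_i$ of the coarse target. We put
\[
\widetilde Z_\Gamma=\Big[\Hbar_\Gamma\times\prod_iW_{\tau_i}\Big/\prod_i\Aut(\eta^i)\Big],\qquad Z_\Gamma=[\widetilde Z_\Gamma/\Aut(\Gamma)].
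\]
Both stacks are smooth and classical, and both map to $M$ by a morphism denoted $\gl_\Gamma$. It attaches the curves of $W_{\tau_i}$ to the cover as contracted components, contracts the bubbles of the target, and stabilises. For the three unstable components, attaching means respectively forgetting a point, turning it into a marking, and gluing two points. The morphism $\gl_\Gamma$ is proper, since its composite with $\br$ is given by $\sum w_ix_i$ on $U^k_B$.

\subsection{Vertex}
Let $T_\eta$ be the diagonalisable group whose characters are generated by $q_1,\dots,q_\ell$, subject to
\[
q_1^{\eta_1}=\dots=q_\ell^{\eta_\ell}=:q.
\]
Put $G_\eta=T_\eta\rtimes\Aut(\eta)$. We grade its representations by $\deg q_j=1/\eta_j$.

Let $\widetilde V_\tau$ be the derived stack of the following data: a prestable curve $(C,p_i,c_j)$ of type $\tau$, trivialisations of the tangent lines $T_{c_j}C$, and a section $f$ of $\CO_C(\sum\eta_jc_j)$ with leading coefficient $1$ at each $c_j$, which defines a stable map to $\p^1$. The group $G_\eta$ acts on $\widetilde V_\tau$. The quotient by $T_\eta$ parametrises the same data with $T_{c_j}C\cong q_j$ and with $f$ taking values in $q^{-1}$.

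Take roots of order $r$ at $\infty$ and of order $r/\eta_j$ at $c_j$. This identifies a point of $\widetilde V_\tau$ with a stable map to the target $\p^1(\sqrt[r]{\infty})$, together with an isomorphism of its fibre over $\infty$ with $\coprod_jB\mu_{r/\eta_j}\to B\mu_r$. The inverse takes coarse spaces. So $\br\colon\widetilde V_\tau\to\Sym^w\BA^1$ is proper.

Let $\Sym^w_0\subset\Sym^w\BA^1$ and $\BA^w_0\subset\BA^w$ be the loci where the points sum to zero. We define
\[
V_\tau=\widetilde V_\tau\times_{\Sym^w\BA^1}\Sym^w_0,\qquad V^\ord_\tau=V_\tau\times_{\Sym^w_0}\BA^w_0.
\]
Stabilising the source gives $\varpi\colon V_\tau\to W_\tau$.

\begin{definition}
The \emph{$I$-complex} of $\tau$ is the local cohomology
\[
\bI_\tau=\varpi_*R\Gamma_{\br^{-1}(0)}\CO_{V_\tau}.
\]
It is a $G_\eta$-equivariant complex on $W_\tau$, and in particular it is graded.
\end{definition}

\subsection{Hodge bundles}
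On a component of $W_\tau$, consider the equivariant class
\begin{equation}\label{F}
\BF=-q+\sum_v(q+\mathsf N_v)+\sum_{j=1}^\ell\sum_{c=1}^{\eta_j-1}q_j^c,\qquad
\mathsf N_v=\begin{cases}\sum_{c_j\in v}q_jL_j&v\text{ stable},\\ q_jq_{j'}&(0,0,2),\\ 0&(0,1,1),\\ -q_j&(0,0,1).\end{cases}
\end{equation}
In the unstable cases, $c_j$ and $c_{j'}$ are the points on $v$. With $\lambda_{-1}(E)=\sum(-1)^i\Lambda^iE$, we define
\[
\sK_\tau=\frac{\lambda_{-1}(q\BE)}{\lambda_{-1}(\BF)}.
\]
For example, on the component of connected stable curves,
\[
\sK_\tau=\frac{\sum_i(-q)^i\Lambda^i\BE}{\prod_j\big((1-q_jL_j)\prod_{c=1}^{\eta_j-1}(1-q_j^c)\big)}.
\]

\begin{proposition}\label{vertex}
There is an equivariant iterated affine bundle $A\to W_\tau$ with the following properties.
\begin{enumerate}
\item The algebra $\CO_A$ has non-negative degrees, and its part of degree zero is $\CO_{W_\tau}$. The conormal bundle of the resulting section $W_\tau\subset A$ has class $\BF$.
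\item The stack $V_\tau$ is the derived zero locus in $A$ of a section of $(q\BE)^\vee$, and $\br^{-1}(0)=W_\tau$ as sets.
\item Put $\rho=\rk\BF$. Then $\bI_\tau$ is the Koszul complex
\[
\Lambda^\bullet(q\BE)\otimes\mathcal H^\rho_{W_\tau}(\CO_A)[-\rho].
\]
In each degree it is a bounded complex of vector bundles, and it vanishes in large degrees. Its class is the expansion of $\sK_\tau$ at $q=\infty$.
\item The product $\sK_\tau\cdot\prod_{c=2}^w(1-q^c)$ is a polynomial.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $C$ is connected and of stable type. Every non-contracted component contains a pole. So an unstable component of $(C,p_i,c_j)$ is a rational tail whose only marking is some $c_j$. A family of such curves is the same as a stable family with maps of line bundles $L_j\to T^*_{c_j}C$, which vanish where the tails are present. Since $T_{c_j}C=q_j$, these curves are parametrised by the total space $A'$ of $\bigoplus_j(q_jL_j)^{-1}$.

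Put $D=\sum\eta_jc_j$. Let $A\to A'$ be the affine bundle of principal parts, that is, of sections of $q^{-1}\otimes\CO_C(D)/\CO_C$ with leading coefficients $1$. Its vector bundle of translations is filtered by pole order, with quotients $q_j^{-c}$ for $1\leq c<\eta_j$. This proves (1). Modulo constants, the complex $R\Gamma(C,\CO_C(D))$ is
\[
H^0(\CO_C(D)/\CO_C)\longrightarrow H^1(\CO_C)=\BE^\vee .
\]
Every section with the prescribed leading coefficients defines a stable map. Hence the quotient of $\widetilde V_\tau$ by translations of the target is the derived zero locus of a section of $(q\BE)^\vee$ on $A$. Translation by $z$ adds $wz$ to the sum of the branch points, so this quotient is $V_\tau$.

In the three unstable cases $H^1(\CO_C)=0$, and $\widetilde V_\tau$ is the affine space of the following normal forms:
\begin{gather*}
x^{\eta_1}+\alpha_2x^{\eta_1-2}+\dots+\alpha_{\eta_1},\qquad x^{\eta_1}+\alpha_1x^{\eta_1-1}+\dots+\alpha_{\eta_1},\\
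(x^{\eta_1}+\dots+\alpha_{\eta_1-1}x)+\gamma+(y^{\eta_2}+\dots+\beta_{\eta_2-1}y)\quad\text{on }xy=t.
\end{gather*}
The coordinates $\alpha_c,\beta_c,\gamma,t$ have characters $q_1^c,q_2^c,q,q_1q_2$, in agreement with \eqref{F}.

In general, a connected component of $C$ of weight $w_v=0$ is an unmarked sheet and has no moduli. Every other component contributes its centred vertex and the barycentre $z_v$ of its branch divisor, subject to $\sum w_vz_v=0$. Taking products proves (1) and the first claim of (2).

The morphism $V_\tau\to W_\tau\times\Sym^w_0$ is affine and proper, hence finite. So $\br^{-1}(0)$ is a cone which is finite over $W_\tau$, and its support is $W_\tau$. This proves (2), and the Koszul description of $\bI_\tau$ follows. The sheaf $\mathcal H^\rho_{W_\tau}(\CO_A)$ is filtered with quotients of class $\det\BF^\vee\otimes\Sym^p\BF^\vee$, $p\geq0$, which gives the rest of (3).

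Finally, the class of $\varpi_*\CO_{V_\tau}$ is the expansion of $\sK_\tau$ at $q=0$. The coordinates of $\Sym^w_0$ have characters $q^2,\dots,q^w$. So the product in (4) is the class of the derived fibre $\br^{-1}(0)$, which is quasi-smooth and finite over $W_\tau$.
\end{proof}

\subsection{Wall-crossing formula}
For a $G_\eta$-equivariant complex $E$ on $W_\tau$, let $E_c$ be its part of degree $c$, and put $E^+=\bigoplus_{c\geq0}E_c$. If $\tau=\tau_i$ is a vertex of $\Gamma$, the lines $\BL_{i,j}$ define a $T_\eta$-torsor on $\Hbar_\Gamma$. Twisting by it substitutes $\BL_{i,j}$ for $q_j$, and gives a complex $E^+(\BL_i)$ on $\widetilde Z_\Gamma$. Products over the vertices descend to $Z_\Gamma$, with $\Aut(\Gamma)$ acting by the Koszul sign rule.

Let
\[
\nu\colon M^\ord=M\times_{\Sym^b_BU}U^b_B\to M
\]
be the finite flat cover of degree $b!$ which orders the branch points. Let $\mathsf C_w$ be the coinvariant algebra of $S_w$, graded by powers of $q$. Its class is $[w]_q!=\prod_{c=1}^w(1-q^c)/(1-q)$.

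\begin{theorem}\label{main}
For every target $\CX\to B$, the objects $\CO_M$ and $\nu_*\CO_{M^\ord}$ have finite filtrations in $D(M)$ such that
\begin{align}
\gr\CO_M&\cong\bigoplus_\Gamma\gl_{\Gamma*}\Big(\bigotimes_{i=1}^k\bI^+_{\tau_i}(\BL_i)\Big),\label{unordered}\\
\gr\nu_*\CO_{M^\ord}&\cong\bigoplus_\Gamma\gl_{\Gamma*}\Big(\bigotimes_{i=1}^k(\mathsf C_{w_i}\otimes\bI_{\tau_i})^+(\BL_i)\Big)^{\oplus\, b!/(|\Aut(\Gamma)|\prod w_i!)}.\label{ordered}
\end{align}
The direct images are taken from $Z_\Gamma$ in \eqref{unordered} and from $\widetilde Z_\Gamma$ in \eqref{ordered}.
\end{theorem}

Let $\sK^+_\tau$ be the part of non-negative degree of the expansion of $\sK_\tau$ at $q=\infty$. Taking classes in \eqref{unordered} and using the projection formula, we obtain the following.

\begin{corollary}\label{Kformula}
In $G_0(M)$, with integer coefficients, we have
\[
\CO^\vir=\sum_\Gamma\gl_{\Gamma*}\Big(\prod_{i=1}^k\sK^+_{\tau_i}(\BL_i)\Big),
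\]
where the products are $\Aut(\Gamma)$-equivariant. If $M^\st\subset M$ is an open substack which is proper and Deligne--Mumford, and $E$ is a perfect complex on it, then
\[
\chi(M^\st,\CO^\vir\otimes E)=\sum_\Gamma\chi\Big(\gl_\Gamma^{-1}(M^\st),\ \gl_\Gamma^*E\otimes\prod_{i=1}^k\sK^+_{\tau_i}(\BL_i)\Big).
\]
\end{corollary}

\section{Proof of the theorem}

\subsection{Idea of the proof}
We construct a smooth stack $\FF$ containing $U^b_B$ as an open substack, and an exact functor $\Phi\colon D(\FF)\to D(M)$. Because the functions on a vertex have non-negative degrees, the boundary of $\FF$ does not contribute to $\Phi(\CO_\FF)$, which is therefore $\nu_*\CO_{M^\ord}$. On the other hand, $\CO_\FF$ is filtered by local cohomology along the diagonals, and $\Phi$ sends the pieces to the terms of the graph sum. The case $b=0$ is trivial, so assume $b>0$.

\subsection{Targets with tails}\label{tails}
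Let $\FF$ be the stack of the following data:
\begin{itemize}
\item a curve $Y$ obtained from a fibre $\CX_s$ by attaching trees of rational curves at points of $U_s$, with stabiliser $\mu_r$ at all new nodes;
\item smooth points $x_1,\dots,x_b$ of $Y$ over $U_s$, not necessarily distinct, such that each new component with at most two nodes carries some $x_i$.
\end{itemize}
A new node cuts off a rational subcurve, and with it a set $I\subseteq\{1,\dots,b\}$ of points. The last condition says that these sets are non-empty and are different for different nodes. It is therefore open and bounded.

The stack $\FF$ is smooth and of finite type, and its universal curve $\CY$ is a target. Let $\delta_I$ be the divisor on which some node cuts off $I$. The smoothing parameters of the nodes and the positions of the points can be varied independently. So the $\delta_I$ form a simple normal crossings divisor, transverse to the partial diagonals. Its complement is $U^b_B$.

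Let $\delta^\circ_I\subset\delta_I$ be the open locus where the subcurve $P$ which is cut off is irreducible. Removing $P$ leaves a target $\CY_0$ with a new marking $y$ and with the points $x_i$, $i\notin I$. Let $S$ be the stack of these data, and let $\BL$ be the coarse cotangent line at $y$.

The barycentre of the $x_i$, $i\in I$, makes the complement of the node in $P$ a line bundle, which we call $q^{-1}$. The conormal line of the coarse node is $\BL\otimes q^{-1}$. The twisted structure is an $r$-th root $\CN$ of this line, and $\CN=\CO(-\delta_I)|_{\delta_I}$; see \cite{Ols}. Hence
\begin{equation}\label{boundary}
\delta^\circ_I=\mathrm{Tot}_{S\times B\Gm}\big(\BA^{|I|}_0\otimes q^{-1}\big),\qquad q=\BL\otimes\CN^{-r},
\end{equation}
where $\CN$ is the universal line bundle on $B\Gm$. The other boundary divisors meet $\delta^\circ_I$ in preimages of divisors of $S$.

For a set partition $\Pi=\{I_1,\dots,I_k\}$ of $\{1,\dots,b\}$, let $\Delta_\Pi\subset\FF$ be the smooth locally closed substack where two points coincide exactly if they are in the same block. An unstable new component of the resulting $k$-pointed curve is a tail carrying a single point. Contracting these tails gives a point of $U[k]$. Conversely, a tail is inserted at a point by choosing a line bundle with a section, the smoothing parameter. Thus
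\begin{equation}\label{diagonal}
\Delta_\Pi\cong U[k]\times\Theta^k,
\end{equation}
and $\delta_{I_i}$ cuts out the origin of the $i$-th factor $\Theta$. The normal bundle of $\Delta_\Pi$ is a sum of tangent lines at the points:
\begin{equation}\label{normal}
N_\Pi=\bigoplus_{i=1}^k\big(\BL_i^{-1}(-r\delta_{I_i})\big)^{\oplus(|I_i|-1)}.
\end{equation}

\subsection{Maps to targets with tails}
Consider the derived stack
\[
\FM=M(\CY/\FF)\times_{\Sym^b}\FF
\]
of stable maps to $Y$ with branch divisor $\sum x_i$. By Lemma \ref{branch}, the projection $\beta\colon\FM\to\FF$ is proper and quasi-smooth.

Composing with $Y\to\CX_s$ and stabilising defines $\pi\colon\FM\to M$. Over a classical base this is the stabilisation $c\colon C\to\overline C$ of \cite[\S9]{AV}, which includes passing to the relative coarse space and satisfies $c_*\CO=\CO$. Over a derived affine base $\mathrm{Spec}\,R$, stabilise the truncation and equip $\overline C$ with the sheaf of algebras $c_*\CO_C$. By flatness and the projection formula, its homotopy sheaves are $\pi_iR\otimes_{\pi_0R}\CO_{\overline C}$. So it is a flat curve over $R$, and the map to $\CX$ factors through it by adjunction. This construction commutes with base change and can be carried out in stages.

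Over $U^b_B$ we have $\FM=M^\ord$ and $\pi=\nu$. We define
\[
\Phi=\pi_*\beta^*\colon D(\FF)\to D(M).
\]
This functor commutes with colimits. Since $\pi$ is $S_b$-invariant, it sends $S_b$-equivariant objects to objects with an $S_b$-action.

\subsection{Splitting off a tail}
Fix $I$ and a type $\tau=(g,N,\eta)$ of weight $|I|$. Let $\FM_0\to S$ be the derived stack of stable maps to $\CY_0$ with branch divisor $\sum_{i\notin I}x_i$, with the markings outside $N$, and with profile $\eta$ and labelled preimages over $y$. Let $\BL_j$ be the coarse cotangent lines at these preimages.

\begin{lemma}\label{split}
The stack $\beta^{-1}(\delta^\circ_I)$ is the disjoint union, over the types $\tau$ of weight $|I|$, of the $\Aut(\eta)$-quotients of the fibrations over $\FM_0\times B\Gm$ with fibre $V^\ord_\tau$ associated to
\begin{equation}\label{twist}
q_j=\BL_j\otimes\CN^{-r/\eta_j}.
\end{equation}
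On each fibration, $\pi$ is the composite of the projection to $\FM_0\times W_\tau$ and the gluing map. The same holds for several disjoint tails at once.
\end{lemma}

\begin{proof}
Classically, a map to $\CY_0\cup P$ which is \'etale over the nodal gerbe is a pair of maps to $\CY_0$ and $P$, together with an isomorphism of the two \'etale covers of the gerbe. This remains true for the derived stacks. Indeed, the stack of \'etale covers of the gerbe is \'etale over the base. The cone in \eqref{tangent} is acyclic over the gerbe, so the tangent complex is the direct sum of the tangent complexes of the two halves. The comparison morphism is thus \'etale and an isomorphism on truncations, hence an isomorphism. It respects branch divisors, whose construction is local on the target.

The gerbe parametrises $r$-th roots of $\BL$ on the side of $\CY_0$, and $r$-th roots of $q$ on the side of $P$. The two descriptions are identified by tensoring with $\CN^{-1}$. A connected cover of degree $\eta_j$ of the gerbe of roots of a line is the same as an $\eta_j$-th root of that line. On the two sides these roots are $\BL_j$ and $T_{c_j}C$. So an isomorphism of covers is a matching of the preimages, together with isomorphisms $T_{c_j}C\cong\BL_j\otimes\CN^{-r/\eta_j}$ compatible with $\eta_j$-th powers. This is the definition of $\widetilde V_\tau$, twisted by \eqref{twist}. By \eqref{boundary}, imposing the branch divisor replaces $\widetilde V_\tau$ by $V^\ord_\tau$.

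The contraction $Y\to\CX_s$ sends $P$ to the image of the section $y$. The composite map therefore depends only on the map to $\CY_0$ and on the coarse pointed curve over $P$. Its stabilisation can be computed by stabilising that curve first, which proves the claim about $\pi$. For several tails, repeat the argument at each node.
\end{proof}

By \eqref{twist}, a character of degree $c/r$ has $\CN$-weight $-c$. We obtain the following rule, in which $E$ is an equivariant complex on $V_\tau^\ord$ and $c\in\mathbb Z$:
\begin{equation}\label{rule}
\text{the direct image of }E\otimes\CN^c\text{ on }\FM_0\times W_\tau\text{ is }(\varpi_*E)_{c/r}(\BL).
\end{equation}
We also have a graded $S_w$-equivariant isomorphism of modules $\CO(\BA^w_0)\cong\mathsf C_w\otimes\CO(\Sym^w_0)$. Hence the structure sheaf of $V_\tau^\ord$ and its local cohomology over $0$ have direct images $\mathsf C_w\otimes\varpi_*\CO_{V_\tau}$ and $\mathsf C_w\otimes\bI_\tau$ on $W_\tau$.

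\subsection{Removing the tails}

\begin{proposition}\label{remove}
Restriction to $U^b_B$ induces an isomorphism $\Phi(\CO_\FF)\cong\nu_*\CO_{M^\ord}$.
\end{proposition}

\begin{proof}
Remove the divisors $\delta_I$ one at a time, in order of increasing $|I|$. Let $\FF'$ be the open substack which is left just before $\delta_I$ is removed. All $\delta_{I'}$ with $I'\subsetneq I$ are gone, so $\delta_I\cap\FF'$ is the restriction of \eqref{boundary} to an open substack of $S$.

We regard sheaves on substacks as objects of $D(\FF)$ by direct image. The cone of $\CO_{\FF'}\to\CO_{\FF'\setminus\delta_I}$ is a colimit of iterated extensions of the line bundles $\CN^c$ on $\delta_I\cap\FF'$, with $c<0$. By Proposition \ref{vertex}, $\mathsf C_w\otimes\varpi_*\CO_{V_\tau}$ vanishes in negative degrees. Lemma \ref{split} and \eqref{rule} give $\Phi(\CN^c)=0$. So no step changes the value of $\Phi$.
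\end{proof}

\subsection{Colliding the points}
Filter $\CO_\FF$ by its local cohomology along the closed loci where $x_1,\dots,x_b$ take at most $k$ distinct values. This filtration is finite and $S_b$-equivariant. Its graded pieces are $\bigoplus_{|\Pi|=k}\CG_\Pi$, where $\CG_\Pi$ is the local cohomology along the locally closed substack $\Delta_\Pi$.

Let $J_\Pi$ be the ideal of $\delta_\Pi=\delta_{I_1}\cap\dots\cap\delta_{I_k}$. We refine the filtration by the sequence
\begin{equation}\label{refine}
\dots\to\CG_\Pi\otimes J_\Pi^2\to\CG_\Pi\otimes J_\Pi\to\CG_\Pi .
\end{equation}
The next lemma shows that it becomes finite after applying $\Phi$.

\begin{lemma}\label{finite}
We have $\Phi(\CG_\Pi\otimes J_\Pi^c)=0$ for $c\gg0$.
\end{lemma}

\begin{proof}
By \eqref{diagonal}, $\pi$ and $\beta$ define a morphism
\[
\beta^{-1}(\Delta_\Pi)\to(M\times_BU[k])\times\Theta^k.
\]
It is proper, since $\beta$ is proper and $M$ is separated over $B$. Its source is quasi-smooth. So the direct image $\mathcal K$ of the structure sheaf is bounded and coherent.

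View $\mathcal K$ as a complex of $\mathbb Z^k$-graded $\CO[t_1,\dots,t_k]$-modules on the quasi-compact stack $M\times_BU[k]$. Its cohomology is finitely generated. Hence there is a $c_0$ such that its part of degree $(-c_1,\dots,-c_k)$ vanishes whenever some $c_i\geq c_0$. This part is the direct image of $\mathcal K(-\sum c_i\delta_{I_i})$ along $\Theta^k$. By the projection formula,
\begin{equation}\label{vanish}
\Phi\big(E|_{\Delta_\Pi}(-\textstyle\sum c_i\delta_{I_i})\big)=0\qquad\text{if }\max c_i\geq c_0,
\end{equation}
for every vector bundle $E$ on $U[k]$.

Up to a shift, $\CG_\Pi$ is a colimit of iterated extensions of the bundles $\det N_\Pi\otimes\Sym^pN_\Pi$ on $\Delta_\Pi$. By \eqref{normal}, these are sums of bundles from $U[k]$ twisted by non-positive multiples of the $\delta_{I_i}$. So \eqref{vanish} gives $\Phi(\CG_\Pi(-\sum c_i\delta_{I_i}))=0$ if $\max c_i\geq c_0$. Finally, the Taylor resolution of the monomial ideal $J_\Pi^c$ is a finite resolution by sums of line bundles $\CO(-\sum c_i\delta_{I_i})$ with $\sum c_i\geq c$. The lemma follows for $c\geq kc_0$.
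\end{proof}

\subsection{Summing over all strata}
The cones in \eqref{refine} are direct sums of the objects
\begin{equation}\label{pieces}
R\Gamma_{\Delta_\Pi\cap\delta_\Pi}\big(\CN_1^{c_1}\otimes\dots\otimes\CN_k^{c_k}\big),\qquad c_1,\dots,c_k\geq0,
\end{equation}
on $\delta_\Pi$, where $\CN_i=\CO(-\delta_{I_i})|_{\delta_\Pi}$. Each tuple $(c_i)$ occurs exactly once.

The support of \eqref{pieces} lies in the open part of $\delta_\Pi$ where all $k$ tails are irreducible. There the remaining curve is a point of $U[k]$, since its new components carry no $x_i$. By \eqref{boundary}, this open part is a vector bundle over $U[k]\times B\Gm^k$, and $\Delta_\Pi\cap\delta_\Pi$ is its zero section. The maps to the remaining curve have zero branch divisor, so they form the Hurwitz spaces $\Hbar_\Gamma$. By Lemma \ref{split}, \eqref{rule} and the K\"unneth formula, $\Phi$ sends \eqref{pieces} to
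\[
\bigoplus_{\tau_1,\dots,\tau_k}\gl_{\Gamma*}\Big(\bigotimes_{i=1}^k(\mathsf C_{w_i}\otimes\bI_{\tau_i})_{c_i/r}(\BL_i)\Big).
\]
The sum is over the ways to assign to each block $I_i$ a type of weight $|I_i|$ so that the types form a graph $\Gamma$. The direct image is taken from $\widetilde Z_\Gamma$.

Now sum over all $(c_i)$ and all $\Pi$. A graph $\Gamma$ arises from $b!/(|\Aut(\Gamma)|\prod w_i!)$ labelled set partitions. Together with Proposition \ref{remove} and Lemma \ref{finite}, this proves \eqref{ordered}.

The filtration is indexed by $k$ and $\sum c_i$, so it is $S_b$-equivariant. We take invariants, which is exact. On the left, $(\nu_*\CO_{M^\ord})^{S_b}=\CO_M$. On the right, $S_b$ permutes the labelled set partitions belonging to $\Gamma$ transitively, with stabiliser $(\prod S_{w_i})\rtimes\Aut(\Gamma)$. The group $S_{w_i}$ acts only on $\mathsf C_{w_i}$, whose invariants are the constants. Taking $\Aut(\Gamma)$-invariants replaces $\widetilde Z_\Gamma$ by $Z_\Gamma$. This proves \eqref{unordered} and Theorem \ref{main}. \qed

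\section{From sheaves to cycles}\label{RR}

\subsection{Cohomological $I$-functions}
In $\sK_\tau$, replace each $\lambda_{-1}(E)$ by the Euler class of $E^\vee$, with $c_1(q_j)=-z/\eta_j$. Call the result $\mathsf I_\tau(z)$. For connected stable curves,
\[
\mathsf I_\tau(z)=z^{\ell-d}\prod_j\frac{\eta_j^{\eta_j}}{\eta_j!}\cdot\frac{\sum_i(-1)^i\lambda_iz^{g-i}}{\prod_j(z/\eta_j-\psi_j)}.
\]
A comparison of \eqref{F} with \cite[Proposition 2.6]{NS} shows that $\mathsf I_\tau$ is the $I$-function of \cite{NS} on all components, including the disconnected and unstable ones. Let $\mathsf I^+_\tau$ be its polynomial part, and put $\tilde\psi_i=c_1(\BL_i)$.

\subsection{Riemann--Roch}
Let $M^\st\subset M$ be an open substack whose truncation has a closed embedding in a smooth proper Deligne--Mumford stack $\CR$ with projective coarse space. The spaces of Remark \ref{examples} have this property. They are closed in stacks of twisted stable maps to the universal curves over moduli spaces of weighted pointed curves, so they are quotient stacks with projective coarse spaces \cite{AV,AGOT}, and \cite[Theorem 5.3]{Kre} applies. In this section we restrict all stacks to $M^\st$.

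\begin{corollary}\label{cycles}
In $A_*(\CR)_{\mathbb Q}$ we have
\[
[M^\st]^\vir=\sum_\Gamma\gl_{\Gamma*}\Big(\prod_{i=1}^k\mathsf I^+_{\tau_i}(-\tilde\psi_i)\cap[Z_\Gamma]\Big).
\]
\end{corollary}

The proof also applies after labelling the preimages of the relative points. We may multiply $\CR$ by the targets of the evaluation and forgetful maps. Capping with insertions and pushing forward to the moduli space of source curves then gives \cite[Theorem 2.7]{NS}.

\begin{proof}
Push \eqref{ordered} forward to $\CR$ and apply $\ch(-)\,\mathrm{td}(\CR)$. By virtual Riemann--Roch \cite{FG,RS}, the left side becomes $b!\,[M^\st]^\vir$ plus terms of lower dimension.

For the right side we use To\"en's theorem \cite{Toe} in the following form. Let $h\colon Z\to\CR$ be a morphism of smooth proper Deligne--Mumford stacks with projective coarse spaces, and let $\xi\in K(Z)$. Then
\[
\ch(h_*\xi)\,\mathrm{td}(\CR)=\sum_\sigma h_*\big(\ch_\sigma(\xi)\,t_\sigma\cap[Z^\sigma]\big).
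\]
The sum is over the components $Z^\sigma$ of the inertia stack whose automorphism $\sigma$ becomes trivial in $\CR$. The ring homomorphism $\ch_\sigma$ is the Chern character weighted by the eigenvalues of $\sigma$. The classes $t_\sigma$ do not depend on $\xi$, and $t_1=\mathrm{td}(Z)$.

Take $Z=\widetilde Z_\Gamma$. We need three facts about such a $\sigma$. First, it acts trivially on $\BL_i$, since the untwisted Fulton--MacPherson space is representable over $B$. Second, it acts trivially on the Hodge bundle of each vertex. Indeed, this bundle embeds in $H^0(C,\omega_C)$ for the glued curve $C$, and stabilisation does not change the latter space. Third, $Z^\sigma$ has positive codimension if $\sigma\neq1$. Indeed, on the dense locus without bubbles the glued map is already stable, so $\gl_\Gamma$ is representable there.

Fix a vertex and omit its index. Put
\[
F(s)=\ch_\sigma\Big([w]_q!\,\sK_\tau\big|_{q_j=s^{r/\eta_j}\BL_j}\Big),\qquad e=\rk\BE-\rk\BF .
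\]
This is a rational function of $s$. By Proposition \ref{vertex}(4) and the first fact, its poles satisfy $s^r=1$. The factor of the vertex in $\ch_\sigma(\xi)$ is the polynomial part of $F$ evaluated at $s=1$, which equals
\begin{equation}\label{residue}
\sum_{\zeta^r=1}\operatorname*{Res}_{s=\zeta}\frac{F(s)\,ds}{s-1}.
\end{equation}

Substitute $s=\zeta\exp(-u/r)$, and give $u$ and all divisor classes degree one. By the first two facts, the numerator of $\sK_\tau$ starts in total degree $\rk\BE$. The inverse of each of the $\rk\BF$ factors of the denominator starts in total degree at least $-1$. So $F$ starts in total degree at least $e$. The form $ds/(s-1)$ has a simple pole at $u=0$ if $\zeta=1$, and is regular otherwise. Hence \eqref{residue} has codimension at least $e$, and only $\zeta=1$ contributes in codimension $e$. For $\sigma=1$ this contribution is
\[
w!\operatorname*{Res}_{u=0}\mathsf I_\tau(u-\tilde\psi)\frac{du}{u}=w!\,\mathsf I^+_\tau(-\tilde\psi).
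\]

The virtual dimension of $V_\tau$ is $w-1=\dim W_\tau-e$. Summing over the vertices gives $\dim\widetilde Z_\Gamma-\sum e_i=\dim B+b$, the virtual dimension of $M$. By the third fact, the terms with $\sigma\neq1$ have lower dimension. We compare the terms of virtual dimension and divide by $b!$.
\end{proof}

\section{Maps of low degree}

\subsection{Degree one}
Let $d=1$ and $n=0$. Then $\sK_\tau=\lambda_{-1}(q\BE)/(1-qL)$ on $\Mbar_{g,1}$. For $0\leq c<g$, the part of $\bI_\tau$ of degree $c$ is
\[
\Lambda^g\BE\otimes L^{c-g}\to\Lambda^{g-1}\BE\otimes L^{c-g+1}\to\dots\to\Lambda^{c+1}\BE\otimes L^{-1},
\]
with $\Lambda^i\BE$ in cohomological degree $1-i$. The differential is contraction with the evaluation map $\BE\to L$. The parts of higher degree vanish. So for a smooth curve $X$, the derived structure sheaf of $\Mbar_g(X,1)$ is assembled from truncations of this Koszul complex and from cotangent lines on Fulton--MacPherson spaces.

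\subsection{Degree two}
It is natural to ask whether the filtration of Theorem \ref{main} splits. The space $\Mbar_1(\p^1,2)$ of maps with connected source shows that it does not.

Here $b=4$, and we list the vertices that can occur. A simple ramification has weight $1$ and $\bI_\tau=\CO$. An elliptic curve attached to one sheet has weight $2$ and $\bI_\tau=\CO$, because $\BE\cong L$ on $\Mbar_{1,1}$. An elliptic curve attached at a ramification point has weight $3$ and
\[
\sK_\tau=\frac{1-q_1^2\BE}{(1-q_1L)(1-q_1)},\qquad\bI^+_\tau=\BE\otimes L^{-1}[-1]\cong\CO[-1].
\]
The remaining possibilities are a node or an elliptic curve joining the two sheets. For these $\sK_\tau$ has degree $-2$ and $-1$ respectively, and $\bI^+_\tau=0$.

Three graphs remain, with weights $(1,1,1,1)$, $(2,1,1)$ and $(3,1)$. Let $Z_1,Z_2,Z_3$ be the contributing components of their stacks $Z_\Gamma$.

\begin{proposition}\label{nonsplit}
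On $\Mbar_1(\p^1,2)$ we have
\[
\gr\CO\cong\gl_*\CO_{Z_1}\oplus\gl_*\CO_{Z_2}\oplus\gl_*\CO_{Z_3}[-1].
\]
The third term contributes zero to Corollary \ref{cycles}, but has non-zero class in $K$-theory. The object $\CO$ is not isomorphic to $\gr\CO$.
\end{proposition}

\begin{proof}
The formula is \eqref{unordered}. For the vertex of weight $3$ we have $\mathsf I_\tau(z)=O(z^{-1})$, so it does not contribute to cycles. The coarse space of $Z_3$ is $(\p^1)^3$, with coordinates the two branch points and the $j$-invariant. So the third term has Euler characteristic $-1$. It also has a non-zero cohomology sheaf in degree $1$, whereas $\CO$ has none in positive degrees.
\end{proof}

\section{Orbifold targets}

\subsection{Orbifold vertex}
Let $\CS$ be obtained from a target $\CX$ by taking roots along finitely many disjoint sections of $U\to B$. Maps are not required to be \'etale over these sections. Each construction below concerns one section at a time, so we write it for a single section $o$ of order $a\geq2$. We assume that $a\cdot d!$ divides $r$.

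Let $M_\CS$ be the derived stack of twisted stable maps to $\CS$ whose underlying map to $\CX$ belongs to $M$. The $n$ markings may be stacky, and there are no other stacky smooth points over $U$. This stack is quasi-smooth, and it is proper over $M$ by \cite{AV}.

Graphs now have a distinguished vertex $\tau$, fixed by $\Aut(\Gamma)$, whose point $y$ in $U[k]$ must lie over $o$. Let $Y_y$ be the target with an $a$-th root at $y$ in place of the $r$-th root. A point of $\Hbar_\Gamma$ induces a representable map $C_0\to Y_y$. The stabiliser of $C_0$ at the $j$-th preimage of $y$ has order $a_j=a/\gcd(a,\eta_j)$.

We replace the factor $W_\tau$ by a stack $W^o_\tau$ over the Hurwitz space. It parametrises twisted stable maps from curves $C'$ of type $\tau$ to the gerbe over $y$, glued along the $c_j$ to $C_0\to Y_y$ as in \cite[\S5]{AGV}. Unstable components are treated as in Section \ref{graphs}, except that only a non-stacky point can be forgotten. This defines smooth stacks $\widetilde Z_\Gamma$ and $Z_\Gamma$. Their gluing maps to $M_\CS$ use the contraction $Y_y\to\CS$ given by \eqref{pullback} below.

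Write $q_j$ for $\BL_j$ placed in degree $1/\eta_j$. The conormal line of a glued node is an $a_j$-th root of $q_jL_j$ or of $q_jq_{j'}$. Define $\mathsf N_v$ as in \eqref{F}, using these roots. Let $\CT$ be the pullback to $C'$ of the tangent line of $Y_y$, so that $\CT^a=q^{-1}$. For an unstable component, $C'$ here means the gerbe $c_j$. Each root is given the corresponding fraction of the degree. We put
\begin{equation}\label{Korb}
\sK^o_\tau=\frac{\lambda_{-1}\big(H^1(C',\CT)^\vee\big)}{\lambda_{-1}\big(H^0(C',\CT)^\vee+\sum_v\mathsf N_v+\sum_j\sum_{0<c<\eta_j/a}q_j^c\big)}.
\end{equation}
Let $\mathsf I^o_\tau$ be obtained by replacing each $\lambda_{-1}(E)$ by the equivariant Euler class of $E^\vee$, where the part of $E$ of degree $c$ has weight $-cu$.

\subsection{Wall-crossing formula}

\begin{theorem}\label{orbifold}
Theorem \ref{main} and Corollary \ref{Kformula} hold for $M_\CS$. The $I$-complex of a distinguished vertex is perfect in each degree, and its class is the expansion of $\sK^o_\tau$ at $q=\infty$. Corollary \ref{cycles} holds as well, with the coefficient of $u^0$ in $\mathsf I^o_\tau$ as the factor of a distinguished vertex.
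\end{theorem}

\begin{proof}
\emph{The stack of targets.} Define $\FF$ with one more point $x_0$, and require it to lie over $o$. The image of $x_0$ in $U$ moves freely on each stratum, because a tree can be moved along $U$. So Section \ref{tails} remains valid, with subsets and partitions of $\{0,\dots,b\}$. On a tail containing $x_0$ we take $x_0$ as the origin, so that $\BA^w$ and $\Sym^w\BA^1$ replace $\BA^w_0$ and $\Sym^w_0$.

Let $E_I\subset\CY$ be the divisor formed by the subcurves cut off over $\delta_I$. The pullback of $o$ to $\CY$ is
\begin{equation}\label{pullback}
x_0+r\sum_{I\ni0}E_I .
\end{equation}
Since $a$ divides $r$, we get a morphism $\CY(\sqrt[a]{x_0})\to\CS$. Define $\FM$, $\beta$, $\pi$ and $\Phi$ using maps to $\CY(\sqrt[a]{x_0})$ with branch divisor $x_1+\dots+x_b$. The morphism $\beta$ is again proper and quasi-smooth. Lemma \ref{split} is unchanged for tails which do not contain $x_0$.

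\emph{A tail containing $x_0$.} By the proof of Lemma \ref{split} and the definition of a root stack, an extension over this tail of a map to $\CY_0$ consists of the following data:
\begin{itemize}
\item a twisted curve $C_P$ whose coarse tangent lines at the $c_j$ are identified with \eqref{twist};
\item a line bundle $\CT$ on $C_P$ with $\CT^a\cong q^{-1}$;
\item a section $f$ of $\CT(\sum_j\frac{\eta_j}{a}c_j)$ such that $f^a$ has leading coefficients $1$.
\end{itemize}
Since $q=\BL\otimes\CN^{-r}$, the bundle $\CT$ amounts to a map to the gerbe over $y$. The leading coefficients of $f$ identify $\CT$ at the $c_j$ with the root coming from $C_0$. So they amount to a gluing of this map to $C_0\to Y_y$.

Forget all of $f$ except its leading coefficients. For a stable component, what remains is a point of $W^o_\tau$, now formed over $\FM_0$, with at most one rational bridge inserted at each glued node. In addition, the conormal line of the node lying on $C_0$ is identified with $\CN^{r/(a_j\eta_j)}$. As in Proposition \ref{vertex}, inserting a bridge amounts to a map from the old conormal line to the new one. These data therefore form the total space of $\mathsf N_v^\vee$. The same description holds in the cases $(0,1,1)$ and $(0,0,2)$.

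The remaining choice of $f$ is a derived affine bundle with tangent complex
\[
R\Gamma\big(C_P,\CT(\textstyle\sum_j(\frac{\eta_j}{a}-1)c_j)\big).
\]
Filtering by pole order exhibits it as an extension of the lines $q_j^{-c}$, $0<c<\eta_j/a$, by $R\Gamma(C',\CT)$. In the case $(0,0,1)$, the integer $a$ divides $\eta_j$, the section $f$ is a monic polynomial of degree $\eta_j/a$, and translation of the source removes its second coefficient. In particular, weight zero does not occur.

So the vertex is affine over $W^o_\tau$, its algebra of functions has non-negative degrees and class \eqref{Korb}, and $\pi$ factors through $W^o_\tau$. Over a Hurwitz space, it is finite and quasi-smooth over the bundle with fibre $\Sym^w\BA^1$ on $W^o_\tau$. Hence its local cohomology along the zero section is perfect in each degree and vanishes in large degrees.

The local cohomology and the structure sheaf become isomorphic after tensoring with the Koszul complex of the zero section. So $\sK^o_\tau\prod_{c=1}^w(1-q^c)$ is a polynomial, and the class of the local cohomology is the expansion of $\sK^o_\tau$ at $q=\infty$. These are all the properties of a vertex used after Lemma \ref{split}. The proof of Theorem \ref{main} now applies, with $S_b$ fixing $x_0$.

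\emph{Cycles.} Put $\theta=\CO(\frac ra\sum_{I\ni0}\delta_I)$, and run the proof of \eqref{ordered} with
\[
(\CO\oplus\theta\oplus\dots\oplus\theta^{a-1})^{\otimes p},\qquad p\gg0,
\]
in place of $\CO_\FF$. Proposition \ref{remove} still holds, because $\theta$ has non-positive $\CN$-weights. Lemma \ref{finite} still holds, because the twist is bounded. The left side of \eqref{ordered} is multiplied by $a^p$, and the function $F$ of the distinguished vertex is multiplied by $\ch_\sigma(1+\theta+\dots+\theta^{a-1})^p$.

By \eqref{pullback}, $\theta^a$ differs from $q$ by a line bundle from $B$. So each pair $(\sigma,\zeta)$ of Section \ref{RR} acts on $\theta$ by an $a$-th root of unity. If this root is non-trivial, the new factor vanishes to order $p$, and the pair does not contribute. If it is trivial, the pair acts trivially on
\[
H^1(C',\CT)=H^1(C',f^*T_\CS)\otimes\theta^{-1},
\]
where $f$ now denotes the glued map to $\CS$. Indeed, the first factor on the right is a quotient of $H^1(C,f^*T^{\log}_\CS)$, which depends only on the stabilised map. The degree estimate of Section \ref{RR} then applies, with $H^1(C',\CT)^\vee$ in place of $q\BE$.

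Finally, $\dim\widetilde Z_\Gamma-\sum e_i$ is the virtual dimension of $\FM$, namely
\[
\dim B+b-d(1-1/a)-\textstyle\sum_i\mathrm{age}(p_i).
\]
Since $\pi$ preserves the ages of the markings, this is also the virtual dimension of $M_\CS$. We compare the terms of this dimension and divide by $a^p\,b!$.
\end{proof}

\end{document}
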